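\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{cite}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}

\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of the Two-Cluster Asymptotics]{A Short Proof of the Two-Cluster Asymptotics for Helium-Like and Bosonic Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Goto's theorem on the factorization of a positive atomic ground state when one particle is sent to infinity.
Let $\psi$ and $\phi$ be the ground states with $N$ and $N-1$ particles, and let $\rho$ be the one-particle density of $\psi$.
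The proof yields $\psi(x_1,\dots,x_N)/\sqrt{\rho(x_N)}=\phi(x_1,\dots,x_{N-1})+O(|x_N|^{-2})$, with no logarithmic loss and no restriction on $x_1,\dots,x_{N-1}$.
It also shows that the squared $L^2$ error is $O(|x_N|^{-4})$.
Both rates are optimal.
Neither Brownian motion nor the asymptotics of $\rho$ is used, and the threshold case needs no separate treatment.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$ and $Z>0$. An atom with $N$ particles and nuclear charge $Z$ is described by
\[
H_N=-\frac12\sum_{i=1}^N\Delta_i+V_N,\qquad
V_N:=-\sum_{i=1}^N\frac{Z}{|x_i|}+\sum_{1\le i<j\le N}\frac1{|x_i-x_j|}.
\]
This operator is self-adjoint on $H^2(\R^{3N})$, and no symmetry condition is imposed.
Put $E_N:=\inf\operatorname{spec}(H_N)$ and $E_0:=0$.
When they exist, $\psi$ and $\phi$ denote the positive, $L^2$-normalized ground states of $H_N$ and $H_{N-1}$.
We abbreviate $X=(x_1,\dots,x_{N-1})$ and $x=x_N$, and set
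\[
\rho(x):=\int_{\R^{3N-3}}\psi(X,x)^2\,dX,\qquad
u(x):=\int_{\R^{3N-3}}\phi(X)\psi(X,x)\,dX.
\]

When one particle is far away, the others should be close to the ground state of the remaining ion.
For helium, Ahlrichs, M.~and T.~Hoffmann-Ostenhof, and Morgan~\cite{AHOM} stated this as the conjecture that $\psi(X,x)/\sqrt{\rho(x)}\to\phi(X)$ as $|x|\to\infty$.
The conjecture follows from two results.
Lieb and Simon~\cite{LS} proved that $\psi(X',x)/\psi(X,x)\to\phi(X')/\phi(X)$ locally uniformly.
Combes and M.~and T.~Hoffmann-Ostenhof~\cite{CHO} proved convergence in $L^2(dX)$, and Briet~\cite{Briet} did so for general $N$ with $E_N<E_{N-1}$.
On formal grounds~\cite{KaDa}, the error is expected to have the size $|x|^{-2}$ of the dipole interaction.
A fuller history is given in~\cite[Sect.~1]{Goto}, whose account we follow.

The closest earlier work is that of Goto~\cite[Thm.~1.1]{Goto}. Under the hypotheses of Theorem~\ref{thm.main} below, it shows that as $r=|x|\to\infty$,
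\begin{equation}
\label{eq.Goto}
\left|\frac{\psi(X,x)}{u(x)}-\phi(X)\right|=
\begin{cases}
O(r^{-2+\alpha}\ln r)&\text{uniformly for }\max_{i<N}|x_i|\le r^\alpha,\\
O(r^{-2}(\ln r)^2)&\text{uniformly for }\max_{i<N}|x_i|\le R_0\ln r,
\end{cases}
\end{equation}
for any fixed $0<\alpha<1$ and $R_0>0$.
Our purpose is to give a simpler proof of~\eqref{eq.Goto}. The argument proves the following stronger statement.

\begin{theorem}
\label{thm.main}
Let $E_N$ be an eigenvalue of $H_N$, and assume $E_N\le E_{N-1}<E_{N-2}$.
There is a constant $C$, depending only on $N$ and $Z$, such that for $|x|\ge10$
\[
\sup_{X\in\R^{3N-3}}\left|\frac{\psi(X,x)}{u(x)}-\phi(X)\right|\le\frac{C}{|x|^{2}}.
\]
\end{theorem}

\begin{remark}
Theorem~\ref{thm.main} contains both cases of~\eqref{eq.Goto}, including the threshold case $E_N=E_{N-1}$.
The possibility of removing the logarithmic loss was raised in~\cite[Remark~1.2]{Goto}.
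\end{remark}

The same estimates improve the $O(|x|^{-2})$ bound of~\cite[Thm.~1.5]{Goto} on the squared $L^2$ error.

\begin{theorem}
\label{thm.L2}
With the hypotheses of Theorem~\ref{thm.main}, we have for $|x|\ge10$
\[
\int_{\R^{3N-3}}\left|\frac{\psi(X,x)}{\sqrt{\rho(x)}}-\phi(X)\right|^2dX\le\frac{C}{|x|^{4}}.
\]
\end{theorem}

Neither rate can be improved; see Remark~\ref{rem.sharp}.
As in~\cite{Goto}, the two theorems together allow us to normalize by $\sqrt\rho$ in the pointwise bound.

\begin{corollary}
\label{cor.main}
Theorem~\ref{thm.main} remains true with $\sqrt{\rho(x)}$ in place of $u(x)$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor.main}]
Let $\theta:=u/\sqrt\rho\in(0,1]$.
The integral in Theorem~\ref{thm.L2} equals $2(1-\theta)$, so $1-\theta\le C|x|^{-4}$.
Now write $\psi/\sqrt\rho-\phi=\theta(\psi/u-\phi)-(1-\theta)\phi$, and use Theorem~\ref{thm.main} and the boundedness of $\phi$.
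\end{proof}

Let us describe the method.
The proof of~\eqref{eq.Goto} in~\cite{Goto} applies the Feynman--Kac formula over times of order $\ln r$.
It needs matching upper and lower bounds on $u$ and $\sqrt\rho$, including the power-law prefactors, and these are derived separately below and at threshold.
We avoid both steps by comparing two exponential rates.
Let $\epsilon:=E_{N-1}-E_N\ge0$, and let $\delta>0$ be the spectral gap of $H_{N-1}$.
By positivity, $\psi(0,x)$ varies no faster than an exponential of any rate $\lambda>\sqrt{2\epsilon}$ (Lemma~\ref{lem.slow}).
By the gap, the remainder $\psi-u\phi$ obeys an energy estimate with an exponential weight of rate $\mu=\sqrt{2\epsilon+\delta}$, centered at the point $x$ under consideration.
Since we may take $\lambda<\mu$, the remainder near $x$ is controlled by the dipole term at $x$ itself (Lemma~\ref{lem.energy}).
A local elliptic estimate then makes this bound pointwise.

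The individual tools are classical.
Splitting $\psi$ along $\phi$ is the partitioning idea of~\cite{CT,CHO,Briet}, and the equation for $u$ and the dipole bound~\eqref{eq.Fphi} also appear in~\cite[Sect.~3]{Goto}.
Exponentially weighted energy estimates are Agmon's method~\cite{Agmon}.
Lemma~\ref{lem.slow} is a two-point version of the exponential lower bounds for positive ground states in~\cite{HO79,CS,Agmon85}. Its proof uses the test function $f^2/\psi$, familiar from Moser's work~\cite{Moser}.
Our contribution is to combine these tools so that the asymptotics of $\rho$ are not needed.

Theorems~\ref{thm.main} and~\ref{thm.L2} are proved in Sections~\ref{sect.main} and~\ref{sect.L2}.
Appendix~\ref{App} recalls why the usual local elliptic estimates hold for $H_N$ with uniform constants.

\section{Proof of Theorem~\ref{thm.main}}
\label{sect.main}

The letters $C,c$ stand for positive constants, not necessarily the same at each occurrence, that never depend on the positions of the particles.
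All functions are real.
We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\R^{3N})$.
The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to integration over $X$ only, so they produce functions of the last variable.

We use three standard facts.
\begin{enumerate}
\item Gap and decay for the ion~\cite[Sects.~XIII.5, XIII.11, XIII.12]{RS}: since $E_{N-1}<E_{N-2}$, the HVZ theorem shows that $E_{N-1}$ is a discrete eigenvalue of $H_{N-1}$. It is simple, so for some $\delta>0$
\begin{equation}
\label{eq.gap}
H_{N-1}-E_{N-1}\ge\delta\quad\text{on }\{\phi\}^\perp.
\end{equation}
The eigenfunction is continuous and satisfies
\begin{equation}
\label{eq.decay}
0<\phi(X)\le Ce^{-c|X|}.
\end{equation}

\item Harnack's inequality: $\psi$ is continuous and strictly positive, and for each $R>0$
\begin{equation}
\label{eq.Harnack}
\psi(z)\le C_R\,\psi(z')\qquad(z,z'\in\R^{3N},\ |z-z'|\le R).
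\end{equation}

\item Local boundedness: if $w\in H^2(\R^{3N})$ is continuous and $B(z)$ is the unit ball centered at $z\in\R^{3N}$, then
\begin{equation}
\label{eq.local}
|w(z)|\le C\|w\|_{L^2(B(z))}+C\|(H_N-E_N)w\|_{L^\infty(B(z))}.
\end{equation}
\end{enumerate}
For (2) and (3), see Appendix~\ref{App}.

Define
\[
\xi:=\psi-u\phi,\qquad v:=\|\xi\|,\qquad m(x):=\psi(0,x).
\]
Then $(\phi,\xi)=0$ and $\rho=u^2+v^2$. Integrating~\eqref{eq.Harnack} gives
\begin{equation}
\label{eq.urho}
u(y)\le Cu(x),\qquad \rho(y)\le C\int_{|y'-x|<1}\rho(y')\,dy'\qquad(|y-x|\le1).
\end{equation}
In particular, $\rho$ and $v$ are bounded. By dominated convergence, $u$ and $\xi$ are continuous.
We also have
\begin{equation}
\label{eq.um}
cm\le u\le C(m+v).
\end{equation}
Indeed, $cm(x)\le\psi(X,x)\le Cm(x)$ for $|X|\le1$ by~\eqref{eq.Harnack}.
The first inequality in~\eqref{eq.um} follows by restricting the integral defining $u$ to this ball.
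The second follows by taking the $L^2$ norm of $u\phi=\psi-\xi$ over the same ball.

We first show that $m$ cannot vary too fast.

\begin{lemma}
\label{lem.slow}
For every $\lambda>\sqrt{2\epsilon}$ there is a constant $C_\lambda$ such that
\[
m(y)\le C_\lambda e^{\lambda|x-y|}m(x)\qquad(x,y\in\R^3).
\]
\end{lemma}

\begin{proof}
The spectrum of $K:=H_{N-1}-\frac12\Delta_N$ begins at $E_{N-1}=E_N+\epsilon$.
Hence there is $f\in C_c^\infty(\R^{3N})$ with $\int f^2=1$ and $2\langle f,(K-E_N)f\rangle<\lambda^2$.
Let $f_y(X,x):=f(X,x-y)$.
The operator $K$ commutes with these translations, and the potential $H_N-K$ tends to zero uniformly on $\operatorname{supp}f_y$ as $|y|\to\infty$.
Therefore, for some $L$ and all $|y|\ge L$,
\begin{equation}
\label{eq.gsr}
\int_{\R^{3N}}|f_y\nabla\ln\psi-\nabla f_y|^2=2\langle f_y,(H_N-E_N)f_y\rangle\le\lambda^2.
\end{equation}
The equality is the ground state representation, obtained by testing $(H_N-E_N)\psi=0$ against $f_y^2/\psi\in H^1(\R^{3N})$.

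Consider the smooth function $S(y):=\int f_y^2\ln\psi$. Since $\int f_y\nabla_Nf_y=0$, we have
\[
\nabla S(y)=\int f_y^2\,\nabla_N\ln\psi=\int f_y\,(f_y\nabla_N\ln\psi-\nabla_Nf_y).
\]
By~\eqref{eq.gsr} and the Cauchy--Schwarz inequality, $|\nabla S(y)|\le\lambda$ for $|y|\ge L$.
As $\nabla S$ is bounded on the ball $|y|\le L$, integration along a segment gives
\[
S(y)-S(x)\le\lambda|x-y|+C_\lambda\qquad(x,y\in\R^3).
\]
Finally, $\operatorname{supp}f_y$ lies within a fixed distance of $(0,y)$, so $|S(y)-\ln m(y)|\le C_\lambda$ by~\eqref{eq.Harnack}. Exponentiating proves the lemma.
\end{proof}

Next we derive the equation for $\xi$. Write $H_N-E_N=(H_{N-1}-E_{N-1})+T+F$, where
\[
T:=-\frac12\Delta_N+\epsilon+\frac{N-1-Z}{|x|},\qquad
F(X,x):=\sum_{i=1}^{N-1}\left(\frac1{|x-x_i|}-\frac1{|x|}\right).
\]
Since $\psi\in H^2(\R^{3N})$, we have $u\in H^2(\R^3)$ and $\xi\in H^2(\R^{3N})$.
Pairing $(H_N-E_N)\psi=0$ with $\phi$ in the variable $X$ gives $Tu=-(F\phi,\psi)$. Hence
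\begin{equation}
\label{eq.xi}
(H_N-E_N)\xi=-(H_N-E_N)(u\phi)=(F\phi,\psi)\,\phi-uF\phi.
\end{equation}
Two applications of the triangle inequality show that
\begin{equation}
\label{eq.F}
|F(X,x)|\le\sum_{i=1}^{N-1}\frac{|x_i|}{|x|\,|x-x_i|}
\le\frac1{|x|^2}\sum_{i=1}^{N-1}|x_i|\left(1+\frac{|x_i|}{|x-x_i|}\right).
\end{equation}
Because $\sup_x\int_{\R^3}e^{-c|x_i|}|x-x_i|^{-2}\,dx_i<\infty$, it follows from~\eqref{eq.decay} that
\begin{equation}
\label{eq.Fphi}
\|F\phi\|\le C|x|^{-2}\qquad(x\ne0).
\end{equation}

We can now prove an averaged form of the theorem.

\begin{lemma}
\label{lem.energy}
For $|x|\ge1$, we have
\[
\int_{|y-x|<1}v(y)^2\,dy\le C|x|^{-4}u(x)^2.
\]
\end{lemma}

\begin{proof}
Fix $x$, and call the last variable $y$.
Let $\mu:=\sqrt{2\epsilon+\delta}$ and $g(y):=e^{-\mu|y-x|}$.
The function $g\xi\in H^1(\R^{3N})$ is orthogonal to $\phi$ for each $y$.
We integrate by parts, discard the nonnegative terms $-\frac12\Delta_N$ and $\sum_i|y-x_i|^{-1}$ of $H_N$, and use~\eqref{eq.gap}. In the sense of quadratic forms, this gives
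\begin{align*}
\langle g^2\xi,(H_N-E_N)\xi\rangle
&=\langle g\xi,(H_N-E_N)g\xi\rangle-\frac12\int|\nabla g|^2v^2\,dy\\
&\ge\int\left(\epsilon+\delta-\frac{Z}{|y|}-\frac{\mu^2}2\right)g^2v^2\,dy
=\int\left(\frac\delta2-\frac Z{|y|}\right)g^2v^2\,dy.
\end{align*}
By~\eqref{eq.xi} and $(\phi,\xi)=0$, the left-hand side equals $-\int g^2u\,(F\phi,\xi)\,dy$.
Thus~\eqref{eq.Fphi} and~\eqref{eq.um} yield
\begin{equation}
\label{eq.energy}
\frac\delta2\int g^2v^2\,dy\le\int g^2\left[\frac{Zv^2}{|y|}+\frac{C(m+v)v}{|y|^2}\right]dy.
\end{equation}

Let $\omega(y):=\min\{|y|^{-2},|y|^{-4}\}$.
The bracket in~\eqref{eq.energy} is at most $\frac\delta4v^2+C\omega m^2$.
Outside a large fixed ball, this follows from Young's inequality.
Inside the ball, it holds because $v$ is bounded and $m$ is bounded away from zero.
We absorb the finite term $\frac\delta4\int g^2v^2$ into the left-hand side, and apply Lemma~\ref{lem.slow} with a fixed $\lambda\in(\sqrt{2\epsilon},\mu)$:
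\[
\int g^2v^2\,dy\le C\int g^2m^2\omega\,dy
\le Cm(x)^2\int e^{-2(\mu-\lambda)|y-x|}\omega(y)\,dy.
\]
The last integral is at most $C|x|^{-4}$.
Indeed, $\omega(y)\le16|x|^{-4}$ for $|y|\ge|x|/2$, while for $|y|<|x|/2$ the exponential is at most $e^{-(\mu-\lambda)|x|}$, and $\omega\in L^1(\R^3)$.
Since $m\le Cu$, and $g\ge e^{-\mu}$ for $|y-x|<1$, the lemma follows.
\end{proof}

It remains to pass from averages to pointwise values.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $r=|x|\ge10$ and $X\in\R^{3N-3}$, and let $B=B(X,x)$ be the unit ball centered at $(X,x)$. We claim that
\begin{equation}
\label{eq.point}
|\xi(X,x)|\le C\|\xi\|_{L^2(B)}+Cr^{-2}u(x)e^{-c|X|}.
\end{equation}

Suppose first that $|X|\le r/2$, and let $(Y,y)\in B$ with $Y=(y_1,\dots,y_{N-1})$.
Then $|y_i|\le r/2+1\le2|y-y_i|$, so $|F(Y,y)|\le Cr^{-2}|Y|$ by~\eqref{eq.F}.
Moreover, \eqref{eq.urho}, the identity $\rho=u^2+v^2$, and Lemma~\ref{lem.energy} give
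\[
u(y)\le\sqrt{\rho(y)}\le Cu(x).
\]
By~\eqref{eq.Fphi}, we then have $|(F\phi,\psi)|\le\|F\phi\|\sqrt\rho\le Cr^{-2}u(x)$ at $y$.
In view of~\eqref{eq.decay}, the right-hand side of~\eqref{eq.xi} is bounded in modulus on $B$ by $Cr^{-2}u(x)e^{-c|X|}$.
Hence~\eqref{eq.point} follows from~\eqref{eq.local} with $w=\xi$.

If $|X|>r/2$, then $\sup_Bu\phi\le Cr^{-2}u(x)e^{-c|X|}$ by~\eqref{eq.urho} and~\eqref{eq.decay}, after decreasing $c$.
Harnack's inequality gives
\[
\psi(X,x)\le C\|\psi\|_{L^2(B)}\le C\|\xi\|_{L^2(B)}+C\sup_Bu\phi,
\]
and~\eqref{eq.point} follows from $|\xi|\le\psi+u\phi$.

By Lemma~\ref{lem.energy},
\[
\|\xi\|_{L^2(B)}^2\le\int_{|y-x|<1}v(y)^2\,dy\le Cr^{-4}u(x)^2.
\]
Thus~\eqref{eq.point} gives $|\psi(X,x)-u(x)\phi(X)|\le Cr^{-2}u(x)$ for every $X$, which is the assertion.
\end{proof}

\section{Proof of Theorem~\ref{thm.L2}}
\label{sect.L2}

The $L^2$ bound is a second consequence of~\eqref{eq.point}.

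\begin{proof}[Proof of Theorem~\ref{thm.L2}]
Square~\eqref{eq.point} and integrate over $X$. Fubini's theorem and Lemma~\ref{lem.energy} give
\[
v(x)^2\le C\int_{|y-x|<1}v(y)^2\,dy+C|x|^{-4}u(x)^2\le C|x|^{-4}u(x)^2.
\]
Since $0<u\le\sqrt\rho$, we conclude that
\[
\left\|\frac\psi{\sqrt\rho}-\phi\right\|^2
=2\left(1-\frac u{\sqrt\rho}\right)
\le2\left(1-\frac{u^2}{\rho}\right)=\frac{2v^2}{\rho}\le\frac{C}{|x|^4}.\qedhere
\]
\end{proof}

\begin{remark}
\label{rem.sharp}
Both rates are optimal.
Fix a unit vector $e\in\R^3$, and put $x=re$ and $D(X):=\sum_{i<N}x_i\cdot e$.
Since $\phi$ and $D\phi$ are linearly independent, there is $\chi\in C_c^\infty(\R^{3N-3})$ with $(\chi,\phi)=0$ and $(\chi,D\phi)=1$.
Take a smooth $k\ge0$ supported in the unit ball of $\R^3$ with $\int k=1$, and let $h(X,y):=\chi(X)k(y-x)$.
On $\operatorname{supp}h$ we have $F=r^{-2}D+O(r^{-3})$.
Hence~\eqref{eq.xi} and~\eqref{eq.urho} give, for large $r$,
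\[
-\langle(H_N-E_N)h,\xi\rangle=\int k(y-x)\,u(y)\,(\chi,F\phi)\,dy\ge cr^{-2}u(x).
\]
The $L^2$ norm of $(H_N-E_N)h$ is bounded uniformly in $r$, so $\|\xi\|_{L^2(\operatorname{supp}h)}\ge cr^{-2}u(x)$.
Therefore the error in Theorem~\ref{thm.main} is not $o(|x|^{-2})$, even on the compact set $\operatorname{supp}\chi$.
Likewise, the integral in Theorem~\ref{thm.L2} is at least $v^2/\rho\ge cv^2/u^2$, and so it is not $o(|x|^{-4})$.
\end{remark}

\appendix
\section{Local estimates for the Coulomb Hamiltonian}
\label{App}

Estimates such as~\eqref{eq.Harnack} and~\eqref{eq.local} are well known for Coulomb systems; see~\cite{AS}.
For the reader's convenience, we deduce them from the following special case of~\cite[Thms.~8.17, 8.20, and 8.22]{GT}.

\begin{theorem}
\label{thm.GT}
Let $B'\subset B$ be concentric open balls in $\R^n$ of radii $1/4$ and $1$.
Let $b$ and $d$ be measurable with $|b|,|d|\le M$, and let $w\in H^1(B)$ be a weak solution of
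\[
\Delta w+b\cdot\nabla w+dw=G,\qquad G\in L^\infty(B).
\]
Then $w$ is continuous and $\sup_{B'}|w|\le C(\|w\|_{L^2(B)}+\|G\|_{L^\infty(B)})$.
If $w\ge0$ and $G=0$, then also $\sup_{B'}w\le C\inf_{B'}w$.
Here $C$ depends only on $n$ and $M$.
\end{theorem}

Following~\cite{HHS}, we remove the Coulomb singularities by means of
\[
J:=-Z\sum_{i=1}^N|x_i|+\frac12\sum_{1\le i<j\le N}|x_i-x_j|.
\]
This function satisfies $\nabla J\in L^\infty(\R^{3N})$ and $\Delta J=2V_N\in L^2_{\mathrm{loc}}$.
For $w\in H^2(\R^{3N})$, the product rule shows that $\widetilde w:=e^{-J}w\in H^1_{\mathrm{loc}}$ is a weak solution of
\[
\Delta\widetilde w+2\nabla J\cdot\nabla\widetilde w+(|\nabla J|^2+2E_N)\widetilde w=-2e^{-J}(H_N-E_N)w.
\]
The coefficients on the left are bounded on all of $\R^{3N}$, and the oscillation of $J$ on any unit ball is at most $2\|\nabla J\|_\infty$.
Theorem~\ref{thm.GT} therefore gives~\eqref{eq.local}, with a constant independent of $z$.
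Applied with $w=\psi$, it gives the continuity of $\psi$ and~\eqref{eq.Harnack} for $R<1/4$.
Iterating along a segment extends~\eqref{eq.Harnack} to every $R$.
Since $\psi\not\equiv0$, this also shows that $\psi$ is strictly positive.

\begin{thebibliography}{99}

\bibitem{Agmon}
S.~Agmon,
\emph{Lectures on exponential decay of solutions of second-order elliptic equations},
Mathematical Notes, vol.~29, Princeton University Press, Princeton, NJ, 1982.

\bibitem{Agmon85}
S.~Agmon,
Bounds on exponential decay of eigenfunctions of Schr\"odinger operators,
in \emph{Schr\"odinger operators}, Lecture Notes in Mathematics, vol.~1159, Springer, Berlin, 1985, 1--38.

\bibitem{AHOM}
R.~Ahlrichs, M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof, and J.~D.~Morgan~III,
Bounds on the decay of electron densities with screening,
\emph{Phys. Rev. A} \textbf{23} (1981), 2106--2117.

\bibitem{AS}
M.~Aizenman and B.~Simon,
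Brownian motion and Harnack inequality for Schr\"odinger operators,
\emph{Comm. Pure Appl. Math.} \textbf{35} (1982), 209--273.

\bibitem{Briet}
P.~Briet,
The relation between the $(N)$- and $(N-1)$-electron atomic ground states,
\emph{J. Math. Phys.} \textbf{26} (1985), 2560--2564.

\bibitem{CS}
R.~Carmona and B.~Simon,
Pointwise bounds on eigenfunctions and wave packets in $N$-body quantum systems.~V. Lower bounds and path integrals,
\emph{Comm. Math. Phys.} \textbf{80} (1981), 59--98.

\bibitem{CHO}
J.~M.~Combes, M.~Hoffmann-Ostenhof, and T.~Hoffmann-Ostenhof,
Asymptotics of atomic ground states: The relation between the ground state of helium and the ground state of $\mathrm{He}^{+}$,
\emph{J. Math. Phys.} \textbf{22} (1981), 1299--1305.

\bibitem{CT}
J.~M.~Combes and L.~Thomas,
Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators,
\emph{Comm. Math. Phys.} \textbf{34} (1973), 251--270.

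\bibitem{GT}
D.~Gilbarg and N.~S.~Trudinger,
\emph{Elliptic partial differential equations of second order},
2nd ed., Springer, Berlin, 1983.

\bibitem{Goto}
Y.~Goto,
Asymptotics of ground states for helium-like and bosonic atoms in a two-cluster region,
preprint, arXiv:2609.08257, 2026.

\bibitem{HHS}
M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof, and T.~{\O}stergaard S{\o}rensen,
Electron wavefunctions and densities for atoms,
\emph{Ann. Henri Poincar\'e} \textbf{2} (2001), 77--100.

\bibitem{HO79}
T.~Hoffmann-Ostenhof,
Lower and upper bounds to the decay of the ground state one-electron density of helium-like systems,
\emph{J. Phys. A: Math. Gen.} \textbf{12} (1979), 1181--1187.

\bibitem{KaDa}
J.~Katriel and E.~R.~Davidson,
Asymptotic behavior of atomic and molecular wave functions,
\emph{Proc. Natl. Acad. Sci. USA} \textbf{77} (1980), 4403--4406.

\bibitem{LS}
E.~H.~Lieb and B.~Simon,
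Pointwise bounds on eigenfunctions and wave packets in $N$-body quantum systems.~VI. Asymptotics in the two-cluster region,
\emph{Adv. in Appl. Math.} \textbf{1} (1980), 324--343.

\bibitem{Moser}
J.~Moser,
On Harnack's theorem for elliptic differential equations,
\emph{Comm. Pure Appl. Math.} \textbf{14} (1961), 577--591.

\bibitem{RS}
M.~Reed and B.~Simon,
\emph{Methods of modern mathematical physics. IV. Analysis of operators},
Academic Press, New York, 1978.

\end{thebibliography}

\end{document}
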